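\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\opname}[1]{\operatorname{\mathsf{#1}}}
\renewcommand{\mod}{\opname{mod}\nolimits}
\newcommand{\add}{\opname{add}\nolimits}
\newcommand{\proj}{\opname{proj}\nolimits}
\newcommand{\Hom}{\opname{Hom}\nolimits}
\newcommand{\Ext}{\opname{Ext}\nolimits}
\newcommand{\End}{\opname{End}\nolimits}
\newcommand{\pd}{\operatorname{pd}\nolimits}
\newcommand{\id}{\operatorname{id}\nolimits}
\newcommand{\dimv}{\underline{\dim}\,}
\newcommand{\op}{\mathrm{op}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ma}{\mathcal{A}}
\newcommand{\md}{\mathcal{D}}
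\newcommand{\mh}{\mathcal{H}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mw}{\mathcal{W}}

\begin{document}

\title[Connectedness via minimal brick labels]{A short proof of the connectedness of $\tau$-tilting graphs for quasi-silted algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai, Fu, Geng and Liu showed that quasi-silted algebras have connected $\tau$-tilting graphs and satisfy the reachable-in-face property. We give a short proof by considering a brick label of smallest dimension in a connected component. The argument needs only $\tau$-reduction and universal extensions. It has no division into quasi-tilted and strictly shod algebras, and it does not use the connectedness of cluster-tilting graphs.
\end{abstract}
\maketitle

\section{Introduction}

The exchange graph of a cluster algebra is connected by construction. Its counterparts in representation theory are defined differently: the vertices are all objects of a given kind, and one has to decide whether mutation reaches each of them. For a finite-dimensional algebra $A$, the basic support $\tau$-tilting modules of \cite{AIR} and their mutations form such a graph, the \emph{$\tau$-tilting graph} of $A$.

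This graph can be disconnected; see \cite{HL} for examples coming from surfaces. Connectedness has been established for, among others,
\begin{itemize}
\item[(1)] algebras with finitely many basic support $\tau$-tilting modules \cite{AIR};
\item[(2)] hereditary algebras \cite{BMRRT,Hubery}, and the cluster-tilted algebras of hereditary categories \cite{BMRRT,BKL,FG};
\item[(3)] gentle algebras \cite{FGLZ};
\item[(4)] quasi-silted algebras \cite{DFGL}.
\end{itemize}
Quasi-silted algebras \cite{BZ} include the quasi-tilted algebras of \cite{HRS}. They are shod in the sense of \cite{CL}: each indecomposable module has projective or injective dimension at most one.

The proof of (4) by Dai, Fu, Geng and Liu is an induction on the number of simple modules, based on the theorem of \cite{DFP} that shod algebras are closed under $\tau$-reduction. Algebras of global dimension three are treated through the left and right parts of their module categories. The others are quasi-tilted. For these, the statement is deduced from (2) by comparing modules and chambers with those of a cluster-tilted algebra. Thus that proof contains the connectedness theorem for weighted projective lines \cite{BKL,FG}.

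The purpose of this note is to prove (4) directly (Theorem~\ref{t:main}), together with the reachable-in-face property (Corollary~\ref{c:face}). We keep the induction of \cite{DFGL}, but replace the inductive step. Every edge of the graph is labelled by a brick. Given a connected component, choose a label $S$ of smallest dimension in it. Up to duality, $S$ is $\tau$-rigid of projective dimension at most one. By minimality, $S$ is simple in each rank two reduction along an edge of the component labelled by $S$. This implies that universal extension by $S$ maps these edges onto a union of components of the face determined by $S$. That face is connected by induction, so the Bongartz completion of $S$ is in the image. Its preimage turns out to be an edge ending at $A$.

Apart from textbook material, we quote three results: the description of the graph by two-term silting complexes, $\tau$-reduction with its brick labels, and the fact that quasi-silted algebras are shod. The closure of shod algebras under $\tau$-reduction is reproved in a few lines.

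The closest earlier argument is Hubery's proof for hereditary algebras \cite{Hubery}. It also combines induction over faces with a descent on dimension in rank two, in the tradition of \cite{CB,Ringel}. There the descent is on the summands of a tilting module, whereas here it is on the labels of edges. The universal extensions go back to Bongartz \cite{Bongartz}. Their use for leaving a perpendicular category appears in \cite{Hubery} and in silting reduction \cite[Theorem 2.37]{AI}.

\subsection*{Convention}
We work over an algebraically closed field $k$ and put $\D=\Hom_k(-,k)$. Algebras are basic and finite-dimensional, and $\mod A$ is the category of finite-dimensional right $A$-modules. Objects are considered up to isomorphism, and $|X|$ counts the distinct indecomposable summands of $X$. An unadorned $\Hom$ is taken in the bounded derived category $\md^b(\mod A)$. A \emph{brick} is a module with endomorphism algebra $k$.

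\section{Preliminary}

In this section $A$ is an arbitrary algebra and $n=|A|$.

\subsection{$\tau$-tilting graphs}
Let $\mk=K^b(\proj A)$, viewed as a full subcategory of $\md^b(\mod A)$. An object of $\mk$ is \emph{two-term} if it is isomorphic to a complex of projective modules concentrated in degrees $-1$ and $0$. Two-term complexes are closed under extensions and direct summands. Such a complex $U$ is \emph{presilting} if $\Hom(U,U[i])=0$ for all $i>0$; this is automatic for $i\geq 2$. It is \emph{silting} if it also generates $\mk$ as a thick subcategory.

A pair $(M,P)$ of modules is \emph{$\tau$-rigid} if $P$ is projective and $\Hom(M,\tau M)=0=\Hom(P,M)$. It is a \emph{$\tau$-tilting pair} if moreover $|M|+|P|=n$. We write $P_M$ for the minimal projective presentation of $M$, regarded as a two-term complex.

\begin{theorem}[{\cite[Section 3]{AIR}}]\label{t:AIR}
The assignment $(M,P)\mapsto P_M\oplus P[1]$ is a bijection from $\tau$-rigid pairs to two-term presilting complexes, and it respects direct sums. Let $U$ be a basic two-term presilting complex.
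\begin{itemize}
\item[(1)] $U$ is silting if and only if $|U|=n$.
\item[(2)] If $|U|=n-1$, then $U$ is a summand of exactly two basic two-term silting complexes.
\end{itemize}
\end{theorem}

The $\tau$-tilting graph $\mh(A)$ can therefore be described as follows. Its \emph{vertices} are the basic two-term silting complexes. Its \emph{edges} are the basic two-term presilting complexes $V$ with $|V|=n-1$, and $V$ joins the two vertices of which it is a summand. Each vertex lies on $n$ edges.

For a basic two-term presilting complex $U$, the \emph{face} $\mh_U(A)$ consists of the vertices and edges having $U$ as a summand. Following \cite{FGLZ}, we say that $A$ has the \emph{reachable-in-face property} if two vertices of a face which are joined by a path in $\mh(A)$ are always joined by a path in that face.

\subsection{$\tau$-reduction and brick labels}
For a two-term presilting complex $U$, put
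\[
\mw(U)=\{X\in\mod A\mid \Hom(U,X)=0=\Hom(U,X[1])\}.
\]
If $U$ corresponds to $(M,P)$, this is the $\tau$-perpendicular category $M^\perp\cap{}^\perp\tau M\cap P^\perp$. Clearly $\mw(V)\subseteq\mw(U)$ when $U$ is a summand of $V$.

The next theorem is due to Jasso \cite[Theorems 3.8 and 3.16]{Jasso}. For the version with pairs and the assertion on labels, see \cite[Theorem 4.12 and Proposition 4.13]{DIRRT}, and also \cite[Theorem 4.2]{AP}.

\begin{theorem}\label{t:reduction}
Let $U$ be a basic two-term presilting complex.
\begin{itemize}
\item[(1)] The category $\mw(U)$ is closed under kernels, cokernels and extensions in $\mod A$. There is an equivalence $\Phi\colon\mw(U)\to\mod A_U$, where $A_U$ is an algebra with $|A_U|=n-|U|$.

In particular, for an edge $V$ the category $\mw(V)$ has a unique simple object, called the \emph{label} of $V$.
\item[(2)] There is an isomorphism of graphs $\mh_U(A)\cong\mh(A_U)$ which sends an edge with label $S$ to an edge with label $\Phi(S)$.
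\end{itemize}
\end{theorem}

The algebra $A_U$ is the \emph{$\tau$-reduction} of $A$ at $U$. Since $A_V$ is local for an edge $V$, the label of $V$ is the only brick in $\mw(V)$. It is thus the usual brick label of \cite{Asai,DIRRT}.

\begin{lemma}\label{l:labels}
\begin{itemize}
\item[(1)] If $n\geq 2$, then each simple $A$-module labels at least two edges.
\item[(2)] The assignment $U\mapsto U^\vee=\Hom_A(U,A)[1]$ gives an isomorphism $\mh(A)\cong\mh(A^{\op})$. It sends $A$ to $A^{\op}[1]$ and $A[1]$ to $A^{\op}$, and it replaces each label $S$ by $\D S$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) For a primitive idempotent $e$, the top of $eA$ labels both $(1-e)A$ and $(1-e)A[1]$.

(2) The duality $(-)^\vee$ preserves direct sums and two-term presilting complexes. For $U=(P^{-1}\to P^0)$, a module $X$ lies in $\mw(U)$ exactly when the map $\Hom_A(P^0,X)\to\Hom_A(P^{-1},X)$ is bijective. Hence the natural isomorphism
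\[
\Hom_{A^{\op}}(\Hom_A(P,A),\D X)\cong\D\Hom_A(P,X)
\]
for projective $P$ gives $\mw(U^\vee)=\D\mw(U)$.
\end{proof}

\section{$\tau$-tilting graph of quasi-silted algebras}

\subsection{Quasi-silted algebras}
Let $\ma$ be a $k$-linear hereditary abelian category with finite-dimensional $\Hom$ and $\Ext$ spaces. Let $T$ be a basic silting object of $\md^b(\ma)$ such that $\Hom_{\md^b(\ma)}(T,M[i])=0$ for all $M\in\ma$ and $i\neq0,1$. Algebras of the form $\End_{\md^b(\ma)}(T)$ are called \emph{quasi-silted}. We need just one fact about them.

\begin{theorem}[{\cite[Section 4]{BZ}}]\label{t:BZ}
Every quasi-silted algebra $A$ is shod, that is, each indecomposable $A$-module $X$ satisfies $\pd X\leq1$ or $\id X\leq1$.
\end{theorem}

The opposite of a shod algebra is evidently shod. The following result was obtained in \cite{DFP} by means of silting reduction.

\begin{lemma}\label{l:closed}
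If $A$ is shod, then so is every $\tau$-reduction $A_U$.
\end{lemma}
\begin{proof}
In a module category, $\pd X\leq1$ if and only if $\Ext^1(X,-)$ sends epimorphisms to epimorphisms. Dually, $\id X\leq 1$ if and only if $\Ext^1(-,X)$ sends monomorphisms to epimorphisms. By Theorem~\ref{t:reduction}(1), the inclusion of $\mw(U)\simeq\mod A_U$ into $\mod A$ is exact and preserves $\Ext^1$ and indecomposability. So both conditions pass from $\mod A$ to $\mw(U)$.
\end{proof}

The induction starts with algebras having at most two simple modules. The facts needed are known (see \cite{CL} for the shape of the quiver), and we include their proofs.

\begin{lemma}\label{l:small}
Let $A$ be shod. If $|A|=1$, then $A=k$. If $|A|\leq2$, then $\mh(A)$ is connected.
\end{lemma}
\begin{proof}
We first show that the quiver of $A$ has no loops and no $2$-cycles. Suppose that $S,S'$ are simple modules, possibly equal, with $\Ext^1_A(S,S')\neq0\neq\Ext^1_A(S',S)$. If both had projective dimension at most one, the projective cover of each would be a summand of the radical of the projective cover of the other. This is impossible for reasons of dimension. Dually, they cannot both have injective dimension at most one. After exchanging them if necessary, we therefore have
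\[
\pd S\leq1<\pd S',\qquad \id S'\leq1<\id S.
\]
Take a non-split sequence $0\to S'\to E\to S\to0$, so that $E$ is indecomposable. Then $\pd E\leq1$ would imply $\pd S'\leq1$, and $\id E\leq1$ would imply $\id S\leq1$. This is a contradiction.

Hence $A=k$ if $|A|=1$, and the graph is a single edge. If $|A|=2$, then $A$ is the path algebra of a quiver with $m\geq0$ parallel arrows. For $m=0$ the graph is a square, and for $m=1$ it is a pentagon.

Let $m\geq2$. Denote by $X_1,X_2,\dots$ the indecomposable preprojective modules and by $Y_1,Y_2,\dots$ the indecomposable preinjective ones, in order of increasing dimension. Any two neighbours in the sequence
\[
\dots,\ Y_3,\ Y_2,\ Y_1,\ X_1[1],\ X_2[1],\ X_1,\ X_2,\ X_3,\ \dots
\]
add up to a vertex. These vertices form a path, which contains both completions of each term. It remains to see that no indecomposable regular module $X$ is rigid.

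The Coxeter transformation gives $\dimv\tau^{-r}X=(x_{2r},x_{2r+1})$ for $r\in\mathbb{Z}$, where the $x_j$ are non-negative integers with $x_{j-1}+x_{j+1}=mx_j$. By this recursion, the number
\[
x_j^2+x_{j+1}^2-mx_jx_{j+1}=x_j^2-x_{j-1}x_{j+1}
\]
is independent of $j$. For $j=0$ it is the Euler form $\dim\End_A(X)-\dim\Ext^1_A(X,X)$. Choosing $j$ with $x_j$ minimal shows that it is at most $0$. Thus $\Ext^1_A(X,X)\neq0$.
\end{proof}

\subsection{From edges to vertices}\label{ss:lift}
In this subsection $A$ is any algebra with $n=|A|\geq2$, and $S$ is a module such that
\begin{equation}\label{e:S}
\End_A(S)=k,\qquad \Ext^1_A(S,S)=0,\qquad \pd S\leq1.
\end{equation}
Then $S$ is a two-term presilting complex, and $\Hom(S,S[i])=0$ for all $i\neq0$. Put
\[
\mk_S=\{X\in\mk\mid\Hom(X,S[i])=0\text{ for all }i\in\mathbb{Z}\}.
\]
Every edge with label $S$ belongs to $\mk_S$.

As for any exceptional object \cite{Bondal}, the inclusion $\mk_S\subseteq\mk$ has a right adjoint triangle functor $F$. It is given by the triangle
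\begin{equation}\label{e:F}
FX\to X\to\bigoplus_{i\in\mathbb{Z}}\D\Hom(X,S[i])\otimes_kS[i]\to FX[1],
\end{equation}
whose middle map is the coevaluation. Thus $FX\cong X$ for $X\in\mk_S$, and $FX=0$ precisely when $X$ is a direct sum of shifts of $S$.

Now let $V$ be a two-term presilting complex with $\Hom(V,S[1])=0$. This covers the case $V\in\mk_S$ and the case $V=A$. Form the universal extension
\begin{equation}\label{e:ext}
V\to V^+\to\Hom(S,V[1])\otimes_kS\xrightarrow{\ \mathrm{ev}\ }V[1],
\end{equation}
and let $\widehat V$ be the basic complex with $\add\widehat V=\add(S\oplus V^+)$. Since $FS=0$, we have $FV^+\cong FV$, and so
\begin{equation}\label{e:add}
\add F\widehat V=\add FV.
\end{equation}

\begin{lemma}\label{l:lift}
\begin{itemize}
\item[(1)] $\widehat V$ is a two-term presilting complex, and $\widehat A$ is silting.
\item[(2)] Suppose that $V\in\mk_S$ is the direct sum of distinct indecomposables $V_1,\dots,V_r$. Then $\widehat V=S\oplus Z_1\oplus\dots\oplus Z_r$, where $Z_i$ is indecomposable, depends only on $V_i$, and satisfies $FZ_i\cong V_i$. In particular, $|\widehat V|=|V|+1$ and $F\widehat V\cong V$.
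\end{itemize}
\end{lemma}
\begin{proof}
(1) The complex $V^+$ is an extension of two-term complexes, hence two-term. Apply $\Hom(S,-)$ to \eqref{e:ext}. The evaluation induces a surjection onto $\Hom(S,V[1])$, and $\Hom(S,S[1])=0$, so $\Hom(S,V^+[1])=0$. Also $\Hom(V,V^+[1])=0$, because $\Hom(V,V[1])=0=\Hom(V,S[1])$. Hence
\[
\Hom(S\oplus V,(S\oplus V^+)[1])=0.
\]
As $V^+$ is an extension of $V$ and copies of $S$, it follows that $S\oplus V^+$ is presilting. For $V=A$, the triangle \eqref{e:ext} shows that $\widehat A$ generates $\mk$.

(2) The construction \eqref{e:ext} is additive, so $V^+=\bigoplus_iV_i^+$. Since $FV_i^+\cong V_i$ is indecomposable, exactly one term $Z_i$ in a decomposition of $V_i^+$ into indecomposables is not annihilated by $F$, and $FZ_i\cong V_i$. The remaining terms are shifts of $S$. They are equal to $S$ by (1), since $S\oplus S[j]$ is not presilting for $j\neq0$. Finally, $S,Z_1,\dots,Z_r$ are distinct because their images under $F$ are distinct.
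\end{proof}

By Theorem~\ref{t:AIR}(1), the assignment $V\mapsto\widehat V$ is therefore an injection from the set of edges lying in $\mk_S$ to the set of vertices of $\mh_S(A)$.

\begin{proposition}\label{p:key}
Assume that $\mh_S(A)$ is connected. Let $\Omega$ be a nonempty set of edges with label $S$ which satisfies the following condition:
\begin{itemize}
\item[$(*)$] if $U$ is a summand of $V\in\Omega$ with $|U|=n-2$, then $U$ is also a summand of some $V'\in\Omega$ with $V'\neq V$.
\end{itemize}
Then $\Omega$ contains an edge ending at $A$ and an edge ending at $A[1]$.
\end{proposition}
\begin{proof}
Let $V\in\Omega$. By Lemma~\ref{l:lift}(2), every edge of $\mh_S(A)$ at $\widehat V$ has the form $\widehat U$ for a summand $U$ of $V$ with $|U|=n-2$. Choose $V'$ as in $(*)$. The vertex $\widehat{V'}$ has $\widehat U$ as a summand and differs from $\widehat V$, so it is the other end of that edge. Since $\mh_S(A)$ is connected, we conclude that each of its vertices is $\widehat V$ for some $V\in\Omega$.

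In particular, $\widehat A=\widehat V$ for some $V\in\Omega$. By \eqref{e:add}, we have $\add V=\add FA$. For $X=A$, the triangle \eqref{e:F} can be rotated to
\[
A\to S^{\dim S}\to FA[1]\to A[1].
\]
Thus $FA[1]$ is two-term, and so is $V[1]$. Since $V$ is two-term as well, the minimal complex representing $V$ is concentrated in degree $0$. Hence $V$ is a summand of $A$, that is, an edge ending at $A$.

Now $V[1]$ is an edge ending at $A[1]$, and it lies in $\mk_S$. By the first paragraph, $\widehat{V[1]}=\widehat{V'}$ for some $V'\in\Omega$. Applying $F$ gives $V[1]=V'\in\Omega$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{t:main}
Every shod algebra, and in particular every quasi-silted algebra, has a connected $\tau$-tilting graph.
\end{theorem}
\begin{proof}
By Theorem~\ref{t:BZ}, it is enough to consider a shod algebra $A$. We use induction on $n=|A|$. By Lemma~\ref{l:small}, we may assume $n\geq3$. Let $\Gamma$ be a connected component of $\mh(A)$. We will show that $\Gamma$ contains both $A$ and $A[1]$, which proves the theorem.

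Among the labels of the edges of $\Gamma$, choose a module $S$ of smallest dimension. Let $\Omega$ be the set of edges of $\Gamma$ with label $S$. For $V\in\Omega$, Lemmas~\ref{l:closed} and~\ref{l:small} give $A_V=k$, so $\mw(V)=\add S$ is semisimple. As $\mw(V)$ is closed under extensions, we obtain $\End_A(S)=k$ and $\Ext^1_A(S,S)=0$.

Since $A$ is shod, $\pd S\leq1$ or $\id S\leq1$. By Lemma~\ref{l:labels}(2), passing to $A^{\op}$ affects neither the minimality of $S$ nor the assertion to be proved. We may thus assume that $S$ satisfies \eqref{e:S}.

By Theorem~\ref{t:reduction}, Lemma~\ref{l:closed} and the induction hypothesis, the face $\mh_U(A)$ is connected for every $U\neq0$. This applies in particular to $\mh_S(A)$. In view of Proposition~\ref{p:key}, it only remains to verify $(*)$.

Let $U$ be a summand of $V\in\Omega$ with $|U|=n-2$. The face $\mh_U(A)$ is connected and contains the edge $V$, so it lies in $\Gamma$. We have $S\in\mw(V)\subseteq\mw(U)$. Choose a submodule $S'\subseteq S$ which is a simple object of $\mw(U)$. By Lemma~\ref{l:labels}(1) for $A_U$ and Theorem~\ref{t:reduction}(2), the module $S'$ labels two distinct edges of $\mh_U(A)$. These are edges of $\Gamma$, so the minimality of $S$ forces $S'=S$. Hence both belong to $\Omega$, and at least one of them differs from $V$. This proves $(*)$.
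\end{proof}

\begin{corollary}\label{c:face}
All faces of the $\tau$-tilting graph of a quasi-silted algebra $A$ are connected. In particular, $A$ has the reachable-in-face property.
\end{corollary}
\begin{proof}
We have $\mh_U(A)\cong\mh(A_U)$ by Theorem~\ref{t:reduction}, and $A_U$ is shod by Theorem~\ref{t:BZ} and Lemma~\ref{l:closed}. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}
The shod condition was applied only to bricks: to simple modules, to the module $E$ in Lemma~\ref{l:small}, and to the label $S$. The proof of Lemma~\ref{l:closed} also works brick by brick. Hence Theorem~\ref{t:main} and Corollary~\ref{c:face} hold for every algebra each of whose bricks has projective or injective dimension at most one.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIR}
T.~Adachi, O.~Iyama and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014), 415--452.

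\bibitem{AI}
T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem{Asai}
S.~Asai, \emph{Semibricks}, Int. Math. Res. Not. IMRN (2020), no.~16, 4993--5054.

\bibitem{AP}
S.~Asai and C.~Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, Algebr. Represent. Theory \textbf{25} (2022), 1611--1629.

\bibitem{BKL}
M.~Barot, D.~Kussin and H.~Lenzing, \emph{The cluster category of a canonical algebra}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4313--4330.

\bibitem{Bondal}
A.~I.~Bondal, \emph{Representations of associative algebras and coherent sheaves}, Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{Bongartz}
K.~Bongartz, \emph{Tilted algebras}, in: Representations of algebras (Puebla, 1980), Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.

\bibitem{BMRRT}
A.~B.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. \textbf{204} (2006), 572--618.

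\bibitem{BZ}
A.~B.~Buan and Y.~Zhou, \emph{Silted algebras}, Adv. Math. \textbf{303} (2016), 859--887.

\bibitem{CL}
F.~U.~Coelho and M.~A.~Lanzilotta, \emph{Algebras with small homological dimensions}, Manuscripta Math. \textbf{100} (1999), 1--11.

\bibitem{CB}
W.~Crawley-Boevey, \emph{Exceptional sequences of representations of quivers}, in: Representations of algebras (Ottawa, 1992), CMS Conf. Proc. \textbf{14}, 1993, 117--124.

\bibitem{DFGL}
W.~Dai, C.~Fu, S.~Geng and P.~Liu, \emph{On $\tau$-tilting graphs for quasi-silted algebras}, arXiv:2401.05158.

\bibitem{DFP}
W.~Dai, C.~Fu and L.~Peng, \emph{On endomorphism algebras of silting complexes over hereditary abelian categories}, arXiv:2602.17197.

\bibitem{DIRRT}
L.~Demonet, O.~Iyama, N.~Reading, I.~Reiten and H.~Thomas, \emph{Lattice theory of torsion classes: Beyond $\tau$-tilting theory}, Trans. Amer. Math. Soc. Ser. B \textbf{10} (2023), 542--612.

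\bibitem{FG}
C.~Fu and S.~Geng, \emph{On cluster-tilting graphs for hereditary categories}, Adv. Math. \textbf{383} (2021), 107670.

\bibitem{FGLZ}
C.~Fu, S.~Geng, P.~Liu and Y.~Zhou, \emph{On support $\tau$-tilting graphs of gentle algebras}, J. Algebra \textbf{628} (2023), 189--211.

\bibitem{HRS}
D.~Happel, I.~Reiten and S.~O.~Smal{\o}, \emph{Tilting in abelian categories and quasitilted algebras}, Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem{HL}
P.~He and B.~Le, \emph{Exchange graphs and $\tau$-tilting complexes of surface rigid algebras}, arXiv:2610.41703.

\bibitem{Hubery}
A.~Hubery, \emph{The cluster complex of an hereditary artin algebra}, Algebr. Represent. Theory \textbf{14} (2011), 1163--1185.

\bibitem{Jasso}
G.~Jasso, \emph{Reduction of $\tau$-tilting modules and torsion pairs}, Int. Math. Res. Not. IMRN (2015), no.~16, 7190--7237.

\bibitem{Ringel}
C.~M.~Ringel, \emph{The braid group action on the set of exceptional sequences of a hereditary Artin algebra}, in: Abelian group theory and related topics, Contemp. Math. \textbf{171}, Amer. Math. Soc., 1994, 339--352.

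\end{thebibliography}

\end{document}
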